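\documentclass[twoside,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Eq}{\mathbb E_{\mathbb Q}}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Tt}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\dv}{\operatorname{div}}

\title{Short proofs of wellposedness for McKean models\\ with a moderated or conditional diffusion coefficient}
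\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two wellposedness theorems of Bossy and Jabir for McKean equations with a singular diffusion coefficient. When the coefficient depends on the density of the solution, one contraction in $L^2$ gives that density, its Sobolev regularity, its approximation and uniqueness in law. When the coefficient is a conditional expectation, weak wellposedness follows from a Picard iteration, and pathwise uniqueness from one entropy estimate. Several of the original hypotheses turn out to be unnecessary.
\end{abstract}

\section{Introduction}

This paper concerns two stochastic differential equations on a finite interval $[0,T]$ whose diffusion coefficient depends on the law of the solution in a local way. The first is the moderated equation in $\er^d$, with a scalar function $\sigma$:
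\begin{equation}\label{eq:mod}
\left\{
\begin{aligned}
&X_t=X_0+\int_0^t\sigma(u(s,X_s))\,dW_s,\\
&\law(X_t)=u(t,x)\,dx,\quad u\in (L^\infty\cap L^2)((0,T)\times\er^d),\quad u(0,\cdot)=u_0.
\end{aligned}
\right.
\end{equation}
It describes the limit of moderately interacting particles \cite{JM}. The second is a simplified Lagrangian model of turbulence in $\er^d\times\er^d$, with matrix-valued $\sigma$ and $\gamma$ and independent Brownian motions $B$ and $W$:
\begin{equation}\label{eq:cond}
\left\{
\begin{aligned}
X_t&=X_0+\int_0^tb(X_s,Y_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\qquad (X_0,Y_0)\sim\mu_0,\\
Y_t&=Y_0+\int_0^t\EE[\ell(Y_s)\,|\,X_s]\,ds+\int_0^t\EE[\gamma(Y_s)\,|\,X_s]\,dW_s.
\end{aligned}
\right.
\end{equation}

The paper of Bossy and Jabir has one main result for each equation \cite[Theorems 2.3 and 3.3]{BJ}. We prove both, in every dimension, as Theorem \ref{thm:mod} in Section \ref{sec:mod} and Theorem \ref{thm:cond} in Section \ref{sec:cond}. The two sections can be read independently. They use It\^o calculus, Girsanov's theorem, basic Fourier and Sobolev analysis, and the pointwise inequality between a Sobolev function and the maximal function of its gradient, which is recalled in the Appendix. No existence, uniqueness or regularity theorem for a PDE or an SDE with rough coefficients is invoked.

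\subsection*{Review of earlier proofs and of the ideas borrowed from them}

\paragraph{The moderated equation.}
Jourdain and M\'el\'eard \cite{JM} solved \eqref{eq:mod} for smooth data. Bossy and Jabir \cite{BJ} treat bounded data with a viscous approximation, Schaefer's theorem, the superposition principle, a compactness argument and the pathwise uniqueness theorem of Champagnat and Jabin \cite{CJ}. Grube \cite{Grube} pointed out that strong existence requires a further argument.

The route that is now standard has four stages. One solves the PDE by nonlinear semigroup theory in $L^1$ (Barbu and R\"ockner \cite{BR20}), lifts the solution by superposition \cite{Trevisan}, proves pathwise uniqueness among solutions with these marginals, and applies a restricted Yamada--Watanabe theorem. This is done in \cite{Grube} and by Barbu, Li and R\"ockner \cite[Theorem 4.3]{BLR}, for more general equations and with statements for $d\neq2$. Uniqueness in law in the degenerate case is proved in \cite{BR23}, by extending a method of Brezis and Crandall.

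Our proof uses no nonlinear semigroup, no superposition principle and no Yamada--Watanabe theorem. It starts from the $L^2$ estimate for the heat equation of Stroock and Varadhan \cite{SV}, which serves in \cite{BJ} to identify the marginals. We observe that this estimate also gives existence and regularity. Turning such an estimate into a contraction is an old device, known as Campanato's method of near operators \cite{Campanato}. The use of maximal functions to compare trajectories comes from Crippa and De Lellis \cite{CD}; for SDEs see \cite{Zhang,CJ}. As in \cite{CJ}, the strong solution is the limit of a Cauchy sequence. Here a truncation removes the need for uniform bounds on the approximating densities.

\paragraph{The conditional equation.}
Conditional expectations in the drift are treated by Bossy, Jabir and Talay \cite{BJT} and by Arnese \cite{Arnese}. The latter, with constant noise, obtains existence from Schauder's theorem and uniqueness from a conditional Pinsker inequality. Our Lemma \ref{lem:condexp} is a Hellinger counterpart of that inequality. The only earlier treatment of \eqref{eq:cond} itself that we know is \cite{BJ}, from which we take the idea of removing $b$ by a change of measure $d\QQ=Z_T\,d\PP$.

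We do not use the formula $\EE_\PP[F|X_t]=Z_t\Eq[Z_t^{-1}F|X_t]$ on which the fixed point in the arXiv version of \cite{BJ} is based (Section 3.1 there). With $F=1$ it forces $Z_t$ to be a function of $X_t$, which is false in general. For pathwise uniqueness, \cite{BJ} combines Aronson's bounds, local regularity for Fokker--Planck equations and Veretennikov's theorem. We replace these three results by an entropy computation of the kind found in \cite[Chapter 7]{BKRS}. It needs no ellipticity of $\EE[\gamma(Y_t)|X_t]$. This matters because an average of invertible matrices can be singular.

\subsubsection*{Notation}

We write $Q_T=(0,T)\times\er^d$, $\|\cdot\|$ for the norm of $L^2(Q_T)$, and $\Hh=L^2((0,T);H^1(\er^d))$. Convolutions and Fourier transforms $\hat f$ act on the space variable. Matrices carry the Euclidean norm. The constant $C$ may change from line to line.

A (weak) solution lives on a filtered space on which the driving noise is an $(\Ff_t)$-Brownian motion and the initial value is $\Ff_0$-measurable. It is strong if it is adapted to the augmented filtration generated by these two data.

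\section{The moderated equation}\label{sec:mod}

Put $\Phi(r)=\sigma^2(r)r$ and $\alpha=\Phi'$. The assumptions are those of \cite{BJ}.

\begin{hypothesis}\label{hyp:mod}\leavevmode
\begin{description}
\item[$(A_0)$] $u_0$ is a bounded probability density with a finite second moment.
\item[$(A_1)$] $\sigma:[0,\infty)\to\er$ is of class $C^1$.
\item[$(A_2)$] $\alpha\geq\eta$ on $[0,\infty)$ for some $\eta>0$.
\end{description}
\end{hypothesis}

\begin{theorem}\label{thm:mod}
Under Hypothesis \ref{hyp:mod}, equation \eqref{eq:mod} has a strong solution, and pathwise uniqueness holds. Uniqueness in law holds even if $(A_2)$ is weakened to $\alpha\geq0$.
\end{theorem}

For the last assertion, \cite{BJ} also assumes that $\alpha$ is strictly increasing. We need neither this nor the second moment. Note that $\sigma^2(r)$ is the mean of $\alpha$ over $[0,r]$, so bounds on $\alpha$ over an interval $[0,K]$ also hold for $\sigma^2$.

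\paragraph{Plan of the proof.}
We write the Fokker--Planck equation as a perturbation of a heat equation with large diffusivity, and check that the perturbation is a contraction (Lemma \ref{lem:linear}). Banach's theorem then gives $u$. Applied to translates of $u$, the same lemma gives $u\in\Hh$. Applied to SDEs with mollified coefficients, it shows that their densities converge to $u$, which is enough to make their paths converge. Applied to two solutions, it gives uniqueness in law.

\subsection{The Fokker--Planck equation as a fixed point}

For $z,w\in L^2(Q_T)$ and $z_0\in L^2(\er^d)$, we understand the problem
\begin{equation}\label{eq:lin}
\partial_tz=\tfrac12\Delta w,\qquad z(0)=z_0,
\end{equation}
as the identity $\hat z(t,\xi)=\hat z_0(\xi)-\frac12|\xi|^2\int_0^t\hat w(s,\xi)\,ds$ for a.e. $(t,\xi)$. Fix $M>0$, put $\lambda=M|\xi|^2/2$, and define
\[
\widehat{Pz_0}(t,\xi)=e^{-\lambda t}\hat z_0(\xi),\qquad
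\widehat{\Kk f}(t,\xi)=\int_0^t\lambda e^{-\lambda(t-s)}\hat f(s,\xi)\,ds .
\]
We have $Pz_0\in\Hh$, because $\int_0^T|\xi|^2e^{-2\lambda t}dt\leq1/M$. For fixed $\xi$, \eqref{eq:lin} reads $\partial_t\hat z=-\lambda\hat z+\lambda(\hat z-\hat w/M)$. By variation of constants, it is therefore equivalent to
\begin{equation}\label{eq:mild}
z=Pz_0+\Kk(z-w/M).
\end{equation}

\begin{lemma}\label{lem:linear}
We have $\|\Kk f\|<\|f\|$ for every nonzero $f\in L^2(Q_T)$. Moreover, let \eqref{eq:lin} hold with $w=cz+h$, where $c:Q_T\to[0,M]$ is measurable.
\begin{itemize}
\item[(i)] If $z_0=0$ and $h=0$, then $z=0$.
\item[(ii)] If $c\geq\eta>0$, then $\eta\|z\|\leq M\|Pz_0\|+\|h\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Young's convolution inequality in time gives
\[
\|\widehat{\Kk f}(\cdot,\xi)\|_{L^2(0,T)}\leq(1-e^{-\lambda T})\|\hat f(\cdot,\xi)\|_{L^2(0,T)},
\]
and the first claim follows from Plancherel's theorem. By \eqref{eq:mild}, $z=Pz_0+\Kk((1-c/M)z-h/M)$. In case (i), $z\neq0$ would give $\|z\|<\|z\|$. In case (ii), $\|z\|\leq\|Pz_0\|+(1-\eta/M)\|z\|+\|h\|/M$.
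\end{proof}

The link with SDEs is the following. Let $dX_t=S(t,X_t)\,dW_t$ with $S$ scalar, bounded and Borel. Let $F$ be bounded and $\Ff_\tau$-measurable, and put $p_t(dx)=\EE[F;X_t\in dx]$. It\^o's formula for $e^{-i\xi\cdot X_t}$ gives
\begin{equation}\label{eq:ito}
\hat p_t(\xi)=\hat p_\tau(\xi)-\tfrac12|\xi|^2\int_\tau^t\widehat{S^2p_s}(\xi)\,ds,\qquad\tau\leq t\leq T.
\end{equation}

\begin{lemma}\label{lem:pde}
Assume Hypothesis \ref{hyp:mod} and let $K=\|u_0\|_\infty$. There is $u\in\Hh\cap C([0,T];L^2(\er^d))$ such that $0\leq u\leq K$, $\partial_tu=\frac12\Delta\Phi(u)$ and $u(0)=u_0$.
\end{lemma}

\begin{proof}
Let $M=\max_{[0,K]}\alpha$. Replace $\Phi$ outside $[0,K]$ by its $C^1$ affine continuation, so that $\eta\leq\Phi'\leq M$ on $\er$. The function $r\mapsto r-\Phi(r)/M$ vanishes at $0$ and is $(1-\eta/M)$-Lipschitz. Hence
\[
v\mapsto Pu_0+\Kk(v-\Phi(v)/M)
\]
is a contraction of $L^2(Q_T)$. By \eqref{eq:mild}, its fixed point $u$ solves the equation.

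Write $D_yv=v(\cdot,\cdot+y)-v$ for $y\in\er^d$. Then $D_y\Phi(u)=c\,D_yu$ with $\eta\leq c\leq M$, and Lemma \ref{lem:linear}(ii) gives
\[
\eta\|D_yu\|\leq M\|D_yPu_0\|\leq M|y|\,\|\nabla Pu_0\|.
\]
So $u$ and $\Phi(u)$ belong to $\Hh$. It follows that $\partial_tu\in L^2((0,T);H^{-1}(\er^d))$, and thus $u\in C([0,T];L^2(\er^d))$.

Finally, let $j\geq0$ be a convex $C^2$ function, with $j''$ bounded, whose zero set is $[0,K]$. The chain rule, justified by mollifying in $x$, gives
\[
\int j(u(t,x))\,dx=-\frac12\int_0^t\!\!\int j''(u)\Phi'(u)|\nabla u|^2\,dx\,ds\leq0 .
\]
Hence $0\leq u\leq K$, and the modification of $\Phi$ has no effect.
\end{proof}

\subsection{Existence of a strong solution}\label{sec:modexist}

Keep $u$, $K$ and $M$ as above, with a Borel version of $u$ that takes values in $[0,K]$, and put $S=\sigma(u)$. Then $\eta\leq S^2\leq M$, $S$ has constant sign, and $S-\sigma(0)\in\Hh$. Lemma \ref{lem:max} provides $g\in L^2(Q_T)$ with
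\begin{equation}\label{eq:Slip}
|S(t,x)-S(t,x')|\leq|x-x'|\,(g(t,x)+g(t,x')).
\end{equation}
Let $(\varphi_n)$ be standard mollifiers and $S_n=S*\varphi_n$. Then $\eta\leq S_n^2\leq M$ and $\|S_n-S\|\to0$. Each $S_n$ is Lipschitz in $x$, uniformly in $t$, so the equation
\[
X^n_t=X_0+\int_0^tS_n(s,X^n_s)\,dW_s
\]
has a strong solution. Let $p^n_t$ be the law of $X^n_t$.

\paragraph{Convergence of the densities.}
By \eqref{eq:ito}, the functions $z=p^n*\varphi_k$ and $w=(S_n^2p^n)*\varphi_k$ solve \eqref{eq:lin} with $z_0=u_0*\varphi_k$. Since $\eta z\leq w\leq Mz$, Lemma \ref{lem:linear}(ii) bounds $\|p^n*\varphi_k\|$ uniformly in $k$. So $dt\,p^n_t(dx)$ has a density $p_n\in L^2(Q_T)$. Apply the same lemma to $z=p_n-u$ and $w=S_n^2z+(S_n^2-S^2)u$. This gives
\begin{equation}\label{eq:pn}
\|p_n-u\|\leq C\|S_n-S\|\longrightarrow0.
\end{equation}

\paragraph{Convergence of the paths.}
We count the set where $p_n$ is large as an error. Define
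\[
A_n=\{p_n>2K\},\qquad g_n=g\ind_{A_n^c},\qquad\kappa_n=|S_n-S|+\sqrt M\,\ind_{A_n}.
\]
The oscillation of $S$ is at most $\sqrt M$, so \eqref{eq:Slip} implies
\begin{equation}\label{eq:Snm}
|S_n(t,x)-S_m(t,x')|\leq|x-x'|\,(g_n(t,x)+g_m(t,x'))+\kappa_n(t,x)+\kappa_m(t,x').
\end{equation}
Since $u\leq K$, we have $p_n\leq2(p_n-u)^2/K$ on $A_n$. Together with \eqref{eq:pn}, this yields
\begin{equation}\label{eq:errors}
\begin{aligned}
\EE\int_0^Tg_n^2(t,X^n_t)\,dt&\leq2K\|g\|^2,\\
\EE\int_0^T\kappa_n^2(t,X^n_t)\,dt&\leq2K\|S_n-S\|^2+C\|p_n-u\|^2\longrightarrow0.
\end{aligned}
\end{equation}
By Lemma \ref{lem:gronwall}, $X^n_T-X^m_T\to0$ in probability as $n,m\to\infty$. The martingales $X^n-X_0$ are bounded in $L^4$, so the convergence holds in $L^2$. By Doob's inequality, there is a continuous process $X$, adapted to the augmented filtration of $(X_0,W)$, such that $\EE\sup_t|X^n_t-X_t|^2\to0$.

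By \eqref{eq:pn}, $\law(X_t)=u(t,x)\,dx$ for a.e. $t$, and then for every $t$ by continuity. Therefore \eqref{eq:Snm} and \eqref{eq:errors} remain true for the index $\infty$, with $(S_\infty,X^\infty,g_\infty,\kappa_\infty)=(S,X,g,0)$. By the Cauchy--Schwarz inequality, $S_n(t,X^n_t)\to S(t,X_t)$ in $L^1(dt\otimes\PP)$, and hence in $L^2$ by boundedness. The stochastic integrals converge, and $X$ is a strong solution of \eqref{eq:mod}.

\subsection{Uniqueness in law and pathwise uniqueness}

Assume only $(A_0)$, $(A_1)$ and $\alpha\geq0$. Let $X$ and $X'$ be two solutions, with densities $u$ and $u'$ bounded by some $K'$. Choose $M>0$ with $\alpha\leq M$ on $[0,K']$. By \eqref{eq:ito}, $z=u-u'$ solves \eqref{eq:lin} with $z_0=0$ and $w=\Phi(u)-\Phi(u')=cz$, where $0\leq c\leq M$. Lemma \ref{lem:linear}(i) gives $u=u'$ a.e. Thus both processes have the coefficient $S=\sigma(u)$, and $S^2\leq M$.

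Suppose that $(X_{t_0},\dots,X_{t_k})$ and $(X'_{t_0},\dots,X'_{t_k})$ have the same law, where $0=t_0<\dots<t_k<T$. This is true for $k=0$. For a Borel function $\psi$ with values in $[0,1]$, put
\[
p_t(dx)=\EE[\psi(X_{t_0},\dots,X_{t_k});X_t\in dx],\qquad t\geq t_k,
\]
and define $p'_t$ in the same way. These measures agree at time $t_k$ and are dominated by $u(t,x)\,dx$. By \eqref{eq:ito}, their difference $z$ is an $L^2$ solution of \eqref{eq:lin} on $(t_k,T)$, with zero initial value and $w=S^2z$. Lemma \ref{lem:linear}(i) gives $p_t=p'_t$ for a.e. $t\geq t_k$, and then for every $t\geq t_k$ by continuity of the paths. By induction, all finite-dimensional distributions agree.

Now assume $(A_2)$ as well, and let $X$ and $X'$ have the same initial value and the same noise. Both have the density $u\leq K$ of Section \ref{sec:modexist}, so $g(t,X_t)+g(t,X'_t)$ belongs to $L^2(dt\otimes\PP)$. By \eqref{eq:Slip} and Lemma \ref{lem:gronwall}, $X=X'$. This proves Theorem \ref{thm:mod}.\qed

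\section{The conditional equation}\label{sec:cond}

The assumptions are again those of \cite{BJ}.

\begin{hypothesis}\label{hyp:weak}\leavevmode
\begin{description}
\item[(H0)] $\mu_0$ has a density and a finite second moment.
\item[(H1)] $b$ and $\sigma$ are bounded and Lipschitz.
\item[(H2)] $\ell$ and $\gamma$ are bounded and Lipschitz.
\item[(H3)] $\xi\cdot\sigma(x)\xi\geq a_*|\xi|^2$ for some $a_*>0$ and all $x,\xi\in\er^d$.
\end{description}
\end{hypothesis}

\begin{hypothesis}\label{hyp:strong}\leavevmode
\begin{description}
\item[(H4)] The density $\rho_0$ of $X_0$ lies in $L^p(\er^d)$ for some $p\geq2d+2$ and has a positive lower bound on each ball.
\item[(H5)] $\sigma$ and $\gamma$ are $C^2$, with bounded first and second derivatives.
\item[(H6)] $\gamma\gamma^*$ is uniformly elliptic.
\end{description}
\end{hypothesis}

\begin{theorem}\label{thm:cond}
Under Hypothesis \ref{hyp:weak}, equation \eqref{eq:cond} has a weak solution, which is unique in law. If in addition Hypothesis \ref{hyp:strong} holds, or merely if $\rho_0\in L^2(\er^d)$, then pathwise uniqueness holds and $(X_t,Y_t)$ has a density for every $t\in[0,T]$.
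\end{theorem}

Condition (H4) implies $\rho_0\in L^2$, since $\rho_0$ is integrable. In Section \ref{sec:prelim} we turn \eqref{eq:cond} into a fixed point problem for its coefficients, and in Section \ref{sec:weak} we solve that problem. Section \ref{sec:strong} proves the second half of the theorem.

\subsection{Preliminaries: freezing the coefficients}\label{sec:prelim}

Write $\theta=(\ell,\gamma)$. Let $\Bb$ be the set of Borel maps $\Theta=(\Lambda,\Gamma):Q_T\to\er^d\times\er^{d\times d}$ with $|\Theta|\leq\|\theta\|_\infty$. A solution of \eqref{eq:cond} is a solution of
\begin{equation}\label{eq:frozen}
dX_t=b(X_t,Y_t)\,dt+\sigma(X_t)\,dB_t,\qquad dY_t=\Lambda(t,X_t)\,dt+\Gamma(t,X_t)\,dW_t,\qquad(X_0,Y_0)\sim\mu_0,
\end{equation}
for some $\Theta\in\Bb$ such that $\Theta(t,X_t)=\EE[\theta(Y_t)|X_t]$ for a.e. $t$. A jointly Borel version of such a conditional expectation always exists: take the Radon--Nikodym derivative of $dt\,\EE[\theta(Y_t);X_t\in dx]$ with respect to $dt\,\PP(X_t\in dx)$.

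Fix a space $(\Omega,\Ff,\QQ)$ that carries $(X_0,Y_0)\sim\mu_0$ and an independent $2d$-dimensional Brownian motion $(\widehat B,W)$. Let $X$ be the strong solution of $dX_t=\sigma(X_t)\,d\widehat B_t$. By (H1) and (H3), $\beta=\sigma^{-1}b$ is bounded and Lipschitz. For $\Theta\in\Bb$, put
\begin{align*}
Y^\Theta_t&=Y_0+\int_0^t\Lambda(s,X_s)\,ds+\int_0^t\Gamma(s,X_s)\,dW_s,\\
L^\Theta_t&=\exp\Big(\int_0^t\beta(X_s,Y^\Theta_s)\cdot d\widehat B_s-\frac12\int_0^t|\beta(X_s,Y^\Theta_s)|^2ds\Big),\qquad d\PP^\Theta=L^\Theta_T\,d\QQ .
\end{align*}
By Girsanov's theorem, $(X,Y^\Theta)$ solves \eqref{eq:frozen} under $\PP^\Theta$, with $B=\widehat B-\int_0^\cdot\beta(X_s,Y^\Theta_s)\,ds$. Conversely, the inverse change of measure brings any solution of \eqref{eq:frozen} to this form. So every solution of \eqref{eq:frozen} has the law of $(X,Y^\Theta)$ under $\PP^\Theta$.

All the measures $\PP^\Theta$ are equivalent to $\QQ$. We identify two elements of $\Bb$ when they agree at $(t,X_t)$, $dt\otimes\QQ$-a.e., and define $\Tt:\Bb\to\Bb$ by
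\[
(\Tt\Theta)(t,X_t)=\EE^\Theta[\theta(Y^\Theta_t)\,|\,X_t].
\]
The first half of Theorem \ref{thm:cond} follows once we show that $\Tt$ has exactly one fixed point. For this we must compare conditional expectations taken under different measures. Write $\|\cdot\|_2$ for the norm of $L^2(\QQ)$.

\begin{lemma}\label{lem:condexp}
For $i=1,2$, let $R_i>0$ satisfy $\|R_i\|_2=1$, let $F_i$ be a random vector with $|F_i|\leq k$, and let $m_i$ be the conditional expectation of $F_i$ under $R_i^2\,d\QQ$ given a fixed $\sigma$-field. Then
\[
\|R_i(m_1-m_2)\|_2\leq\|R_1(F_1-F_2)\|_2+8k\|R_1-R_2\|_2,\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
Let $v=m_1-m_2$. Since $\Eq[R_i^2\,v\cdot(F_i-m_i)]=0$ for $i=1,2$, we have
\[
\|R_1v\|_2^2=\Eq[R_1^2\,v\cdot(F_1-F_2)]+\Eq[(R_1^2-R_2^2)\,v\cdot(F_2-m_2)].
\]
Both $|v|$ and $|F_2-m_2|$ are at most $2k$, and $|R_1^2-R_2^2|\leq2R_1|R_1-R_2|+|R_1-R_2|^2$. With $f=\|R_1(F_1-F_2)\|_2$ and $h=k\|R_1-R_2\|_2$, we obtain
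\[
\|R_1v\|_2^2\leq(f+4h)\|R_1v\|_2+4h^2 .
\]
Hence $\|R_1v\|_2\leq f+6h$, and $\|R_2v\|_2\leq\|R_1v\|_2+2h\leq f+8h$.
\end{proof}

\subsection{Existence and uniqueness in law}\label{sec:weak}

For an element $\Theta_i$ of $\Bb$, we abbreviate the superscript $\Theta_i$ to $i$.

\begin{proposition}\label{prop:contraction}
There is a constant $C$ such that, for all $\Theta_1,\Theta_2\in\Bb$, for $i=1,2$ and for a.e. $t$,
\begin{equation}\label{eq:contraction}
\EE^i|\Tt\Theta_1-\Tt\Theta_2|^2(t,X_t)\leq C\int_0^t\EE^1|\Theta_1-\Theta_2|^2(s,X_s)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Call $J(t)$ the integral on the right. Since $W$ is a Brownian motion under $\PP^1$, we have $\EE^1|Y^1_t-Y^2_t|^2\leq CJ(t)$. Put $R_i=(L^i_t)^{1/2}$. The inequality $1-r\leq-\log r$ gives
\[
\|R_1-R_2\|_2^2=2\,\EE^1\Big[1-\frac{R_2}{R_1}\Big]\leq\EE^1\log\frac{L^1_t}{L^2_t}
=\frac12\,\EE^1\!\int_0^t|\beta(X_s,Y^1_s)-\beta(X_s,Y^2_s)|^2ds\leq CJ(t).
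\]
Apply Lemma \ref{lem:condexp} to $F_i=\theta(Y^i_t)$, conditioning on $X_t$, and use that $\theta$ is Lipschitz.
\end{proof}

By \eqref{eq:contraction} with $i=1$ and Gronwall's lemma, $\Tt$ has at most one fixed point.

To find one, let $\Theta_0=0$, $\Theta_{n+1}=\Tt\Theta_n$ and $d_n(t)=\EE^n|\Theta_n-\Theta_{n+1}|^2(t,X_t)$. The case $i=2$ of \eqref{eq:contraction} reads $d_{n+1}(t)\leq C\int_0^td_n(s)\,ds$, so $d_n(t)\leq C^{n+1}/n!$ for a.e. $t$. Since $\beta$ is bounded, $\Eq[1/L^n_t]\leq C$, and the Cauchy--Schwarz inequality gives
\[
\sum_n\int_0^T\Eq|\Theta_n-\Theta_{n+1}|(t,X_t)\,dt\leq C\sum_n\int_0^Td_n(t)^{1/2}dt<\infty .
\]
Thus $\Theta_n(t,X_t)$ converges $dt\otimes\QQ$-a.e. Define $\Theta\in\Bb$ as $\lim\Theta_n$ where this limit exists, and as $0$ elsewhere. Apply \eqref{eq:contraction} to the pair $(\Theta,\Theta_n)$, with $i=1$. By dominated convergence, $\Theta_{n+1}(t,X_t)\to\Tt\Theta(t,X_t)$ in $L^2(dt\otimes\PP^\Theta)$. So $\Tt\Theta=\Theta$, and the first half of Theorem \ref{thm:cond} is proved.

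\subsection{Pathwise uniqueness and the density}\label{sec:strong}

From now on $\rho_0\in L^2(\er^d)$, $\Theta=(\Lambda,\Gamma)$ is the fixed point, and $(X,Y)$ solves \eqref{eq:cond}. Both remaining claims follow from the next lemma, which we prove last.

\begin{lemma}\label{lem:reg}
For every $t$, $X_t$ has a density $\rho(t,\cdot)$. For every bounded Lipschitz function $h$ on $\er^d$, the function
\[
F_h(t,x)=\sqrt{\rho(t,x)}\;\EE[h(Y_t)\,|\,X_t=x]
\]
belongs to $\Hh$.
\end{lemma}

\paragraph{Pathwise uniqueness.}
By the lemma, $r=\sqrt\rho$ and $r\Theta$ belong to $\Hh$. Let $g$ be given by Lemma \ref{lem:max} for the pair $(r,r\Theta)$. Omitting $t$, we have
\[
r(x)\,(\Theta(x)-\Theta(x'))=(r\Theta)(x)-(r\Theta)(x')+(r(x')-r(x))\,\Theta(x').
\]
If $r(x)\geq r(x')>0$, division by $r(x)$ gives
\begin{equation}\label{eq:Thetalip}
|\Theta(x)-\Theta(x')|\leq C|x-x'|\Big(\frac gr(x)+\frac gr(x')\Big).
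\end{equation}
By symmetry this holds whenever $r(x)$ and $r(x')$ are positive. Moreover $r(t,X_t)>0$ a.s., and the density cancels the denominator:
\[
\EE\int_0^T\Big(\frac gr\Big)^2(t,X_t)\,dt=\int_{\{\rho>0\}}g^2\,dt\,dx<\infty .
\]
Let $(X',Y')$ be a second solution with the same initial value and the same noise. It has the same law, hence the same $\Theta$ and $\rho$. By (H1) and \eqref{eq:Thetalip}, Lemma \ref{lem:gronwall} applies to $D=(X-X',Y-Y')$, with $\kappa=0$ and $G_t=C\big(1+\frac gr(t,X_t)+\frac gr(t,X'_t)\big)$. So $D=0$.

\paragraph{The joint density.}
Work on the space of Section \ref{sec:prelim}, and let $\Gg$ be the completed $\sigma$-field generated by $(X_0,\widehat B,W)$. Both $X_t$ and $Y^\Theta_t-Y_0$ are $\Gg$-measurable. Under $\QQ$, the law of $Y_0$ given $\Gg$ is its law given $X_0$, which has a density by (H0). So $Y^\Theta_t$ also has a conditional density given $\Gg$.

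Let $N\subset\er^{2d}$ be a Borel set of measure zero. Its section $N_x$ has measure zero for a.e. $x$. Since $X_t$ has a density, $N_{X_t}$ has measure zero a.s. Hence $\QQ(Y^\Theta_t\in N_{X_t}\,|\,\Gg)=0$, and $\PP^\Theta((X_t,Y^\Theta_t)\in N)=0$. This proves Theorem \ref{thm:cond}, given Lemma \ref{lem:reg}.

\begin{proof}[Proof of Lemma \ref{lem:reg}]
The coefficients of $Y$ in \eqref{eq:frozen} do not depend on $y$. Their contribution to the entropy of the joint law therefore has a sign, however rough they are in $x$. To use this, we smooth the law with the Poisson kernel $\pi_\delta(x)=c_d\,\delta(\delta^2+|x|^2)^{-(d+1)/2}$. It is a probability density, and
\begin{equation}\label{eq:poisson}
\pi_\delta*\pi_\delta=\pi_{2\delta},\qquad|x|\,|\nabla\pi_\delta|\leq(d+1)\pi_\delta,\qquad
|\nabla\pi_\delta|+|\nabla^2\pi_\delta|\leq C_\delta\pi_\delta,\qquad\int|x|^{1/2}\pi_\delta\,dx=C\delta^{1/2}.
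\end{equation}
For $\varepsilon,\delta\in(0,1]$, put
\[
k=\pi_\varepsilon(x-X_t)\,\pi_\delta(y-Y_t),\qquad f(t,x,y)=\EE\,k .
\]
Below, constants depend on $\varepsilon$ or $\delta$ only when a subscript says so.

\medskip\noindent\emph{Step 1: the entropy estimate.}
Let $a=\sigma\sigma^*$ and $A=\Gamma\Gamma^*$. It\^o's formula gives $\partial_tf=\dv_xJ_1+\dv_yJ_2$, where
\begin{align*}
J_1&=\EE\big[\tfrac12a(X_t)\nabla_xk-b(X_t,Y_t)k\big]=\tfrac12a(x)\nabla_xf+U,\\
J_2&=\EE\big[\tfrac12A(t,X_t)\nabla_yk-\Lambda(t,X_t)k\big]=\tfrac12A(t,x)\nabla_yf-\Lambda(t,x)f+V.
\end{align*}
The right-hand equalities define $U$ and $V$. Since $a$ is Lipschitz and $b$ and $\Theta$ are bounded, \eqref{eq:poisson} yields
\[
|U|\leq Cf,\qquad|\nabla_yf|\leq C_\delta f,\qquad\int_0^T\!\!\iint|V|\,dx\,dy\,dt\leq C_\delta\,\omega(\varepsilon),
\]
where
\[
\omega(\varepsilon)=\EE\int_0^T\!\!\int|\Theta(t,X_t+\varepsilon z)-\Theta(t,X_t)|\,\pi_1(z)\,dz\,dt\leq C .
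\]

Let $\psi(x,y)=|x|^{1/2}+|y|^{1/2}$. The second moments of $(X_t,Y_t)$ are bounded, so $\iint\psi f\leq C$ for all $t$. The function $f$ is bounded and $\log f\geq\EE\log k$, so $|\log f|\leq C_{\varepsilon,\delta}(1+\psi)$. Also $f$, $J_1$, $J_2$ and their gradients in $(x,y)$ are bounded by $C_{\varepsilon,\delta}f$. We may therefore multiply the equation by $1+\log f$ and integrate by parts, all integrals being absolutely convergent. For a.e. $t$,
\begin{align*}
\frac d{dt}\iint f\log f&=-\iint\frac{J_1\cdot\nabla_xf+J_2\cdot\nabla_yf}f\\
&\leq-\frac{a_*^2}4\iint\frac{|\nabla_xf|^2}f+C+C_\delta\iint|V|.
\end{align*}
Here we used $a\geq a_*^2I_d$, $A\geq0$, $\int\Lambda(t,x)\cdot\nabla_yf\,dy=0$, and Young's inequality for the term in $U$.

At time $0$ we have $f\leq c_d\,\delta^{-d}(\rho_0*\pi_\varepsilon)(x)$. Since $\log s\leq s$, the initial entropy is at most $\log(c_d\,\delta^{-d})+\|\rho_0\|_{L^2}^2$. At every time, the inequality $-f\log f\leq\psi f+e^{-\psi}$ bounds the integral of the negative part of $f\log f$ by $C$. Altogether,
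\begin{equation}\label{eq:entropy}
\sup_{t\leq T}\iint f\log^+f+\int_0^T\!\!\iint\frac{|\nabla_xf|^2}f\leq C(1+|\log\delta|)+C_\delta\,\omega(\varepsilon).
\end{equation}

\medskip\noindent\emph{Step 2: the limit $\varepsilon\to0$.}
Fix $\delta$ and $t$. By \eqref{eq:entropy}, the densities $f(t,\cdot,\cdot)$ are uniformly integrable as $\varepsilon\to0$, so their weak limit is absolutely continuous. Its first marginal is $\law(X_t)$, which therefore has a density $\rho(t,\cdot)$; we choose it jointly Borel. It follows that $\omega(\varepsilon)\to0$, because $\Theta$ is bounded, $\rho$ is integrable and translations are continuous in $L^1_{\rm loc}$.

Let $v$ be a bounded Borel function on $\er^d$, and define $F_v$ as in the statement. Put
\[
\rho_\varepsilon=\int f\,dy=\rho*\pi_\varepsilon,\qquad q_\varepsilon=\int v(y)f\,dy=(\sqrt\rho\,F_{v*\pi_\delta})*\pi_\varepsilon .
\]
Then $|q_\varepsilon|\leq\|v\|_\infty\rho_\varepsilon$. So $q_\varepsilon/\sqrt{\rho_\varepsilon}$ has $L^2(Q_T)$ norm at most $\sqrt T\|v\|_\infty$, and it converges a.e. to $F_{v*\pi_\delta}$ along a subsequence. By the Cauchy--Schwarz inequality,
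\[
\Big|\nabla_x\frac{q_\varepsilon}{\sqrt{\rho_\varepsilon}}\Big|\leq\frac{3\|v\|_\infty}{2\sqrt{\rho_\varepsilon}}\int|\nabla_xf|\,dy\leq\frac32\|v\|_\infty\Big(\int\frac{|\nabla_xf|^2}f\,dy\Big)^{1/2}.
\]
From \eqref{eq:entropy} and weak compactness in $\Hh$, we obtain
\begin{equation}\label{eq:log}
\|F_{v*\pi_\delta}\|_\Hh\leq C\|v\|_\infty(1+|\log\delta|)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: summation over $\delta$.}
A bounded Lipschitz function $h$ is $\frac12$-H\"older. By \eqref{eq:poisson}, the functions $v_n=h-h*\pi_{2^{-n}}$ satisfy $\|v_n\|_\infty\leq C2^{-n/2}$, and
\[
h=h*\pi_1+\sum_{n\geq1}v_n*\pi_{2^{-n}},
\]
where the series telescopes and converges uniformly. The map $v\mapsto F_v$ is linear, and $\|F_v\|\leq\sqrt T\|v\|_\infty$. Hence \eqref{eq:log} gives $\|F_h\|_\Hh\leq C\sum_{n\geq0}2^{-n/2}(1+n)^{1/2}<\infty$.
\end{proof}

\appendix
\section{Appendix}

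We record the two standard facts that were used to compare trajectories.

\begin{lemma}\label{lem:max}
For every Borel function $F\in\Hh$, scalar or vector-valued, there is a Borel function $g:Q_T\to[0,\infty]$ in $L^2(Q_T)$ such that
\[
|F(t,x)-F(t,x')|\leq|x-x'|\,(g(t,x)+g(t,x'))\qquad\text{for all }t\text{ and all }x\neq x'.
\]
\end{lemma}

\begin{proof}
Let $\mathsf M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^2(\er^d)$ \cite[Chapter I]{Stein}. If $v\in H^1(\er^d)$ and $x,x'$ are Lebesgue points of $v$, then
\[
|v(x)-v(x')|\leq C_d|x-x'|\,(\mathsf M|\nabla v|(x)+\mathsf M|\nabla v|(x'));
\]
see \cite{Hajlasz}. Take $g(t,\cdot)=C_d\,\mathsf M|\nabla F(t,\cdot)|$, and set $g=\infty$ on a Borel null set that contains the exceptional points.
\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $D_t=\int_0^t\zeta_s\,ds+\int_0^t\Sigma_s\,dw_s$, where $w$ is a Brownian motion and $\zeta$ and $\Sigma$ are bounded and progressive. Suppose that $|\zeta|+|\Sigma|\leq G|D|+\kappa$ holds $dt\otimes\PP$-a.e., where $G,\kappa\geq0$ are progressive and belong to $L^2(dt\otimes\PP)$. Then, for all $t\leq T$ and $\varepsilon,R>0$,
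\[
\PP(|D_t|>\varepsilon)\leq\frac1R\,\EE\int_0^TG_s^2\,ds+\frac{2e^{T+2R}}{\varepsilon^2}\,\EE\int_0^T\kappa_s^2\,ds .
\]
In particular, $D=0$ if $\kappa=0$. Along a family in which $G$ stays bounded and $\kappa\to0$ in $L^2(dt\otimes\PP)$, $D_t\to0$ in probability.
\end{lemma}

\begin{proof}
The drift of $|D|^2$ is $2D\cdot\zeta+|\Sigma|^2\leq(1+2G^2)|D|^2+2\kappa^2$. With $I_t=\int_0^t(1+2G_s^2)\,ds$, It\^o's formula gives $\EE[e^{-I_t}|D_t|^2]\leq2\,\EE\int_0^T\kappa_s^2\,ds$. On the event $\{\int_0^TG_s^2\,ds\leq R\}$ we have $I_t\leq T+2R$. Two applications of Markov's inequality conclude the proof.
\end{proof}

\end{document}
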